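\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Subgraph discrepancies via alternating paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Christoph, Gishboliner and Krivelevich proved that if an $n$-vertex graph $F$ has no isolated vertices and maximum degree at most $(1-\eps)n$, then any $\{\pm1\}$-coloring of the edges of $K_n$ admits a copy of $F$ whose colors sum to $\Omega(\eps n)$ in absolute value. For $d$-regular $F$ they obtained the bound $\Omega(\sqrt{\eps d}\,n)$. We give one short, self-contained proof of both theorems, using an identity for four copies of $F$ and a count of alternating paths with three edges.

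The proof gives a stronger bound, in which each vertex contributes the square root of its degree in $F$ or in the complement of $F$, whichever is smaller. For fixed $\eps$, this answers two questions of the same authors on the effect of the minimum degree and of the average degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

Discrepancy theory asks how evenly a coloring of a ground set can split all members of a given family of subsets. In the version considered here, the ground set is $E(K_n)$ and the family consists of the copies of a fixed $n$-vertex graph $F$. Under a 2-coloring $f:E(K_n)\to\{\pm1\}$, the \emph{discrepancy} of a copy $F_0$ of $F$ is $\big|\sum_{e\in E(F_0)}f(e)\big|$, and one seeks a copy for which this quantity is large. We call $F$ the guest and the colored $K_n$ the host.

The subject goes back to Erd\H{o}s and Spencer \cite{ES} for cliques, and to Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS} for spanning trees. Later work treats Hamilton cycles \cite{BCJP,GKM}, clique factors \cite{BCPT}, trees in dense host graphs \cite{GKM,HLMP} and guests of bounded degree \cite{BPPR}. Christoph, Gishboliner and Krivelevich \cite{CGK} recently proved two theorems about general guests. The first extends the theorem of \cite{EFLS} from trees to all graphs without isolated vertices.

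\begin{theorem}[{\cite[Theorem 1.1]{CGK}}]\label{thm:max}
For some absolute constant $c>0$, all $\eps>0$ and all $n\ge n_0(\eps)$, the following is true. If $F$ is an $n$-vertex graph without isolated vertices and $\Delta(F)\le(1-\eps)n$, then each 2-coloring of $K_n$ contains a copy of $F$ of discrepancy at least $c\eps n$.
\end{theorem}

The second gives a larger bound for regular guests.

\begin{theorem}[{\cite[Theorem 1.2]{CGK}}]\label{thm:reg}
For some absolute constant $c>0$, all $\eps>0$ and all $n\ge n_0(\eps)$, the following is true. If $F$ is a $d$-regular graph on $n$ vertices and $d\le(1-\eps)n$, then each 2-coloring of $K_n$ contains a copy of $F$ of discrepancy at least $c\sqrt{\eps d}\,n$.
\end{theorem}

As explained in \cite{CGK}, a guest containing a large star shows that Theorem \ref{thm:max} is sharp, and random regular guests show that the order $\sqrt d\,n$ in Theorem \ref{thm:reg} is sharp.

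The proofs in \cite{CGK} depend on whether the host has a biased bisection. If it does, they use results on cuts and bisections from \cite{BS06,LLS,RST}. If it does not, they extract pairs of host vertices with controlled neighborhoods and apply anti-concentration estimates for hypergeometric variables. Theorem \ref{thm:max} needs further arguments according to the maximum degree and the independence number of $F$.

We give a single proof of both theorems which needs none of these steps and quotes no outside result beyond H\"older's inequality. For a vertex $v$ of $F$, write $d(v)$ for its degree and put
\[
m(v):=\min\{d(v),\,n-1-d(v)\}.
\]

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $n\ge\max\{240,4/\eps\}$. Let $F$ be an $n$-vertex graph with $\Delta(F)\le(1-\eps)n$ or $\delta(F)\ge\eps n$. Then each 2-coloring of $K_n$ contains a copy of $F$ of discrepancy at least
\[
10^{-7}\,\eps\sum_{v\in V(F)}\sqrt{m(v)}.
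\]
\end{theorem}

Theorems \ref{thm:max} and \ref{thm:reg} follow by substituting the obvious lower bounds on $m(v)$. Two further consequences, concerning questions raised in \cite{CGK}, appear in Section \ref{sec:concluding}. The results of \cite{CGK} on $K_k$-factors and 2-factors rest on other methods and are not discussed here.

Exchanging the images of pairs of vertices is an established technique, and it also drives the proofs in \cite{CGK}. The work closest to our argument is that of Bollob\'as and Scott \cite{BS11,BS15} on intersections of graphs and hypergraphs. They apply disjoint transpositions to a random embedding, and they bound the discrepancy in terms of alternating sums, which for graphs include the sum around a 4-cycle. We take both ideas from them, and our Lemma \ref{lem:switch} plays the role of \cite[Lemma 11]{BS15}. Their bound for pairs of graphs \cite{BS11} already gives Theorem \ref{thm:reg} when $\eps$ is fixed and $d=\Omega(n)$, but it deteriorates for sparse guests. What we add is to read the exchanges as a Gale--Berlekamp switching game, through the identity \eqref{eq:four}, and to estimate each row of that game separately by counting alternating paths. This treats sparse, dense and irregular guests in the same way.

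\section{Proof of Theorems \ref{thm:max}, \ref{thm:reg} and \ref{thm:main}}\label{sec:proof}

Here is the plan. Embed $F$ in $K_n$ and arrange its vertices in pairs, half of which we think of as rows and half as columns. Each pair is a switch that exchanges the images of its two vertices. In a signed sum of four suitable embeddings, all edges cancel except those between a row and a column. What remains is a bilinear form in the switches, and a classical inequality shows that a row with $r$ nonzero coefficients is worth about $\sqrt r$. A coefficient is nonzero whenever its four vertices form an alternating path both in the guest and in the host. If the pairs and the embedding are random, these two events are independent, so it remains to count alternating paths on each side.

Section \ref{subsec:switch} contains the switching argument and Section \ref{subsec:paths} the two counts. They are combined in Section \ref{subsec:together}.

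Fix the guest $F$ and the coloring $f$, and call the colors $1$ and $-1$ red and blue. For a bijection $\varphi:V(F)\to V(K_n)$, let
\[
S(\varphi):=\sum_{uv\in E(F)}f\big(\varphi(u)\varphi(v)\big),
\]
and let $D:=\max_\varphi|S(\varphi)|$. This is the quantity to be bounded from below. We regard $F$ as a second 2-coloring $g$, where $g(uv)=1$ for edges of $F$ and $g(uv)=0$ for non-edges. A \emph{quadruple} is an ordered 4-tuple of distinct vertices.

\subsection{Discrepancy through switching}\label{subsec:switch}

\begin{definition}[alternating quadruple]
Let $h$ be $f$ or $g$. A quadruple $Q=(w,x,y,z)$ is \emph{$h$-alternating} if $h(wx)=h(yz)\ne h(xy)$. For any quadruple $Q=(w,x,y,z)$, put
\[
h[Q]:=\big(h(wx)-h(xy)\big)+\big(h(yz)-h(zw)\big).
\]
\end{definition}

If $Q$ is $h$-alternating, then the first difference above is nonzero, and the second is either zero or equal to the first. Hence
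\begin{equation}\label{eq:gap}
|g[Q]|\ge1\ \text{ if $Q$ is $g$-alternating},\qquad |f[Q]|\ge2\ \text{ if $Q$ is $f$-alternating}.
\end{equation}

The next lemma is Littlewood's mixed-norm inequality \cite{Littlewood}, familiar in combinatorics from the Gale--Berlekamp game (see \cite[Section 2.5]{AS}). We include the standard proof.

\begin{lemma}\label{lem:signs}
For every real $k\times k$ matrix $(a_{ij})$ there are $s,t\in\{\pm1\}^k$ with
\[
\sum_{i,j}s_it_ja_{ij}\ge\frac1{\sqrt3}\sum_i\Big(\sum_ja_{ij}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose $t$ uniformly at random, and put $X_i=\sum_jt_ja_{ij}$ and $\sigma_i=(\sum_ja_{ij}^2)^{1/2}$. Expanding gives $\E X_i^2=\sigma_i^2$ and $\E X_i^4\le3\sigma_i^4$. By H\"older's inequality, $(\E X_i^2)^3\le(\E|X_i|)^2\,\E X_i^4$, so $\E|X_i|\ge\sigma_i/\sqrt3$. Fix $t$ with $\sum_i|X_i|\ge\sum_i\sigma_i/\sqrt3$, and choose $s_i$ so that $s_iX_i=|X_i|$.
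\end{proof}

The following is the key step.

\begin{lemma}\label{lem:switch}
Let $u_i,u_i',v_i,v_i'$ $(1\le i\le k)$ be $4k$ distinct vertices of $F$, and let $\varphi:V(F)\to V(K_n)$ be a bijection. Put $Q_{ij}:=(v_j,u_i,v_j',u_i')$. Let $r_i$ be the number of $j$ such that $Q_{ij}$ is $g$-alternating and $\varphi(Q_{ij})$ is $f$-alternating. Then
\[
4D\ge\sum_{i=1}^k\sqrt{r_i}.
\]
\end{lemma}

\begin{proof}
For $s,t\in\{\pm1\}^k$, obtain $\varphi_{s,t}$ from $\varphi$ by exchanging the images of $u_i,u_i'$ whenever $s_i=-1$, and those of $v_j,v_j'$ whenever $t_j=-1$. We claim that
\begin{equation}\label{eq:four}
S(\varphi_{s,t})-S(\varphi_{s,-t})+S(\varphi_{-s,-t})-S(\varphi_{-s,t})
=\sum_{i,j}s_it_j\,g[Q_{ij}]\,f[\varphi(Q_{ij})].
\end{equation}
We compute what each edge of $F$ contributes to the left-hand side. If an edge misses all the vertices $u_i,u_i'$, then its image does not depend on $s$, and its four terms cancel. The same holds, with $t$ in place of $s$, if it misses all the vertices $v_j,v_j'$. Any other edge joins $\{u_i,u_i'\}$ to $\{v_j,v_j'\}$ for a unique pair $(i,j)$.

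When $s_i=t_j=1$, the edge $u_iv_j$, if present, contributes exactly $f[\varphi(Q_{ij})]$. Changing the sign of $s_i$ or of $t_j$ negates this contribution. So does replacing $u_i$ by $u_i'$, or $v_j$ by $v_j'$. Hence the edges between the two pairs contribute in total
\[
s_it_j\big(g(u_iv_j)-g(u_iv_j')+g(u_i'v_j')-g(u_i'v_j)\big)f[\varphi(Q_{ij})]
=s_it_j\,g[Q_{ij}]\,f[\varphi(Q_{ij})],
\]
which proves \eqref{eq:four}.

The left-hand side of \eqref{eq:four} is at most $4D$. By \eqref{eq:gap}, row $i$ of the matrix $a_{ij}:=g[Q_{ij}]f[\varphi(Q_{ij})]$ has at least $r_i$ entries of absolute value at least $2$. Lemma \ref{lem:signs} now gives $4D\ge\frac2{\sqrt3}\sum_i\sqrt{r_i}$.
\end{proof}

\subsection{Counting alternating paths}\label{subsec:paths}

We start with the host. Up to the constants, the next lemma can also be deduced by sampling from the theorem of Cutler and Mont\'agh \cite{CM} on unavoidable patterns; see \cite{LTY} for related statements about hypergraphs. A direct proof needs only eight vertices.

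\begin{lemma}\label{lem:host}
Suppose that $n\ge240$ and that each color is used on at least $\frac14\binom n2$ edges. Then a uniformly random quadruple in $K_n$ is $f$-alternating with probability at least $1/5000$.
\end{lemma}

\begin{proof}
Choose distinct vertices $x_1,\dots,x_8$ uniformly at random, two at a time. Let $\mathcal E$ be the event that $x_1x_2,x_5x_6$ are red and $x_3x_4,x_7x_8$ are blue. At each step the vertices already chosen meet at most $6(n-1)\le\frac1{20}\binom n2$ edges, so the next pair has the required color with conditional probability at least $\frac14-\frac1{20}=\frac15$. Thus $\mathbb P[\mathcal E]\ge5^{-4}$.

Assume that $\mathcal E$ holds. Whatever the color of $x_2x_3$, there is $a\in\{1,2\}$ with $x_ax_{a+1}$ red and $x_{a+1}x_{a+2}$ blue. Likewise there is $b\in\{5,6\}$ with $x_bx_{b+1}$ red and $x_{b+1}x_{b+2}$ blue. The colors along the path $x_ax_{a+1}x_{a+2}x_bx_{b+1}x_{b+2}$ are therefore
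\[
\text{red},\quad\text{blue},\quad\ast,\quad\text{red},\quad\text{blue}.
\]
If $\ast$ is red, the first four vertices of this path form an $f$-alternating quadruple. If $\ast$ is blue, the last four do. There are eight possibilities for the indices of this quadruple, and each fixed sequence of four distinct indices gives a uniformly random quadruple. By the union bound, the probability in the lemma is at least $5^{-4}/8=1/5000$.
\end{proof}

For the guest we need a count at each vertex.

\begin{lemma}\label{lem:guest}
Under the assumptions of Theorem \ref{thm:main}, each vertex $u$ of $F$ is the second entry of at least $\eps n^2m(u)/6$ quadruples that are $g$-alternating.
\end{lemma}

\begin{proof}
Complementing $F$ changes neither $m(u)$ nor the set of $g$-alternating quadruples, so we may assume that $\Delta(F)\le(1-\eps)n$. Then every vertex has at least $\eps n-1$ non-neighbors, not counting itself. Choose a non-neighbor $w$ of $u$, a neighbor $y$ of $u$, and a non-neighbor $z\ne w$ of $y$. These vertices and $u$ are distinct, and $(w,u,y,z)$ is $g$-alternating. The number of choices is at least
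\[
d(u)\big(n-1-d(u)\big)(\eps n-2)\ge m(u)\cdot\frac n3\cdot\frac{\eps n}2.\qedhere
\]
\end{proof}

\subsection{Completing the proofs}\label{subsec:together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi:V(F)\to V(K_n)$ be a uniformly random bijection. If some color is used on fewer than $\frac14\binom n2$ edges, then
\[
D\ge|\E S(\varphi)|\ge\frac{e(F)}2=\frac14\sum_vd(v)\ge\frac14\sum_v\sqrt{m(v)},
\]
which suffices as $\eps\le1$. So we may assume that Lemma \ref{lem:host} applies.

Let $k=\lfloor n/4\rfloor\ge n/5$. Choose distinct vertices $u_i,u_i',v_i,v_i'$ $(1\le i\le k)$ of $F$ uniformly at random and independently of $\varphi$, and define $Q_{ij}$ and $r_i$ as in Lemma \ref{lem:switch}. If $j$ is counted by $r_i$, then the pair $\{v_j,v_j'\}$ consists of one neighbor and one non-neighbor of $u_i$. Since these pairs are disjoint, $r_i\le m(u_i)$. Put $Z_{ij}:=m(u_i)^{-1/2}$ if $j$ is counted by $r_i$, and $Z_{ij}:=0$ otherwise. Then $\sum_jZ_{ij}\le\sqrt{r_i}$, so by Lemma \ref{lem:switch} every outcome satisfies
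\[
4D\ge\sum_{i,j}Z_{ij}.
\]
For fixed $i,j$, the quadruples $Q_{ij}$ and $\varphi(Q_{ij})$ are uniformly distributed and independent, and the second entry of $Q_{ij}$ is $u_i$. There are fewer than $n^4$ quadruples in $F$, so Lemmas \ref{lem:host} and \ref{lem:guest} give
\[
\E Z_{ij}\ge\frac1{5000}\cdot\frac1{n^4}\sum_{u:\,m(u)>0}\frac{\eps n^2m(u)}{6\sqrt{m(u)}}
=\frac{\eps}{30000\,n^2}\sum_u\sqrt{m(u)}.
\]
Summing over the $k^2\ge n^2/25$ pairs $(i,j)$, we obtain $D\ge\frac{\eps}{3\cdot10^6}\sum_u\sqrt{m(u)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:max} and \ref{thm:reg}]
Let $n\ge\max\{240,4/\eps\}$. In both theorems, every vertex $v$ satisfies
\begin{equation}\label{eq:codegree}
n-1-d(v)\ge\eps n-1\ge\eps n/2.
\end{equation}
In Theorem \ref{thm:max} we therefore have $m(v)\ge1$ for all $v$, and Theorem \ref{thm:main} gives $D\ge10^{-7}\eps n$.

In Theorem \ref{thm:reg} we have $m(v)\ge\eps d/2$ for all $v$. A regular graph has $\Delta(F)\le n/2$ or $\delta(F)\ge n/2$, so Theorem \ref{thm:main} applies with $\frac12$ in place of $\eps$. It gives $D\ge\frac12\cdot10^{-7}n\sqrt{\eps d/2}\ge10^{-8}\sqrt{\eps d}\,n$.
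\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem \ref{thm:main} also bears on two questions from \cite{CGK}. Let $\Delta(F)\le(1-\eps)n$ and $n\ge\max\{240,4/\eps\}$. By \eqref{eq:codegree} we have $m(v)\ge\eps d(v)/2$, so every coloring satisfies
\begin{equation}\label{eq:T}
D\ge10^{-8}\eps^{3/2}\,T,\qquad\text{where }T:=\sum_v\sqrt{d(v)}.
\end{equation}

The first question, raised after Theorem 1.1 of \cite{CGK}, is whether a large average degree forces more than linear discrepancy. The examples given there have discrepancy $O(\eps n)$ and average degree of order $n^{1/3}/\log^{4/3}n$. To compare, list the degrees of $F$ as $d_1\ge\dots\ge d_n$, so that $i\sqrt{d_i}\le T$ for all $i$. Counting each edge at its later endpoint gives
\[
e(F)\le\sum_i\min\{d_i,i\}\le\sum_id_i^{2/3}i^{1/3}=\sum_i\sqrt{d_i}\,\big(i\sqrt{d_i}\big)^{1/3}\le T^{4/3}.
\]
By \eqref{eq:T}, $D=\Omega_\eps(e(F)^{3/4})$. For fixed $\eps$, the discrepancy is thus superlinear as soon as the average degree is $\omega(n^{1/3})$, and those examples are optimal up to a power of $\log n$.

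The second question \cite[Problem 4.1]{CGK} asks for the discrepancy $t(\eps,\delta,n)$ that can be guaranteed when $F$ also has minimum degree at least $\delta$. From \eqref{eq:T} we get $t(\eps,\delta,n)=\Omega_\eps(\sqrt\delta\,n)$, and the regular guests mentioned after Theorem \ref{thm:reg} show that this is the right order for fixed $\eps$. For $\delta\le\eps n$, Theorem \ref{thm:main} gives the more precise lower bound $\Omega(\eps\sqrt\delta\,n)$. We do not know whether this dependence on $\eps$ is optimal when $\delta$ is large.

\begin{problem}
Determine $t(\eps,\delta,n)$ up to an absolute constant factor.
\end{problem}

\end{document}
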